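# Hardy's inequality for Hermite, Laguerre and Jacobi expansions: all admissible weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<p\le 1$, $p\le s<\infty$ and every dimension, we characterise the weights $w$ such that $\sum w_n|\langle f,\varphi_n\rangle|^s\lesssim\|f\|_{H^p}^s$. We treat the generalized Hermite functions, the Laguerre functions of Hermite type, the standard Laguerre functions and the Jacobi functions. Plewa had found the sharp power weights for $s\le2$. For Hermite expansions the criterion involves windows of every length between $n^{1/3}$ and $n$, and the sharp power changes form at $s=4$. We also extend Plewa's theorem on general bases to arbitrary weights.

## 1. Introduction and results

Let $0<p\le1$, $\nu=d(1/p-1)$ and $P=\lfloor\nu\rfloor$. Let $(\varphi_n)_{n\in\mathbb N^d}$ be an orthonormal basis of $L^2(X)$, where $X\subset\mathbb R^d$ is a convex Lipschitz domain. For weights $w_n\ge0$ we study
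$$\sum_n w_n|\langle f,\varphi_n\rangle|^s\le \mathsf C\,\|f\|^s_{H^p(X)}.\tag{1}$$
We write $\mathsf C\in[0,\infty]$ for the best constant.

As in [P], $H^p(X)$ carries the atomic quasi-norm, and the coefficients are defined by duality with the Lipschitz space $\Lambda_\nu(X)$. An *atom* is a function $a$ supported in $Q\cap X$, for a cube $Q$ of side $r$, whose moments vanish up to order $P$ and which satisfies $\|a\|_2\le r^{-d/2-\nu}$. In particular $\|a\|_1\le r^{-\nu}$. For $s\ge p$ it suffices to test (1) on atoms. If $X=J^d$ for an interval $J$, we may assume $Q\subset\overline X$.

Throughout, $K=k+1$, $K_i=n_i+1$, $|n|=\sum n_i$, $w(S)=\sum_{n\in S}w_n$, and
$$\Omega_j=\{n:2^j\le\max_iK_i<2^{j+1}\}.$$

### The systems

We take tensor products of the following bases. The parameters may differ between coordinates.

* **(L)** The standard Laguerre functions on $(0,\infty)$:
$$\mathcal L^\alpha_k(u)=\big(k!/\Gamma(k+\alpha+1)\big)^{1/2}L_k^\alpha(u)u^{\alpha/2}e^{-u/2}.$$
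* **(H)** Either the Laguerre functions of Hermite type $\psi_k^\alpha(u)=\sqrt{2u}\,\mathcal L_k^\alpha(u^2)$ on $(0,\infty)$, or the generalized Hermite functions on $\mathbb R$:
$$h^\eta_{2k}(u)=\tfrac{(-1)^k}{\sqrt2}\psi_k^{\eta-1/2}(|u|),\qquad h^\eta_{2k+1}(u)=\tfrac{(-1)^k}{\sqrt2}\operatorname{sgn}(u)\,\psi_k^{\eta+1/2}(|u|).$$
The ordinary Hermite functions have $\eta=0$.
* **(J)** The normalised Jacobi functions on $(0,\pi)$:
$$c_k(\sin\tfrac u2)^{\alpha+1/2}(\cos\tfrac u2)^{\beta+1/2}P_k^{\alpha,\beta}(\cos u).$$

The parameter ranges are those of [P]. The endpoint exponents, namely $\alpha/2$ in (L) and $\alpha+\frac12,\beta+\frac12$ otherwise, lie in $\mathbb N\cup(\nu,\infty)$. Also $\eta\in2\mathbb N\cup(\nu,\infty)$.

### Previous results

Following Kanjin [K], Radha–Thangavelu [RT], Li–Yu–Shi [LYS] and others, Plewa [P, Theorem 2.4] proved (1) for
$$p\le s\le2,\qquad w_n=(|n|+1)^{-E},\qquad E=s\gamma(d+2\nu)+\tfrac{(2-s)d}2,\tag{2}$$
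under the kernel condition (C) recalled below. He verified (C) with $\gamma=\frac14$ for (H) and $\gamma=\frac12$ for (J) and (L), and showed that $E$ cannot be lowered for these systems. Chen and Xiao [CX] extended the Hermite case $s=p$, with the same weight, to the Hardy space of the Hermite operator.

For Fourier series the admissible weights are classical. They are described by a dyadic condition (see Duren–Shields [DS]) and, when $p=1\le s<2$, by a condition of Fefferman's type (see Sledd–Stegenga [SS]).

For the systems above, the results on general weights that I know of are one-dimensional sufficient conditions. They are due to Li and Shi [LS] for generalized Hermite expansions, to Shi and Li [SL1] for (L), and to Xue, Shi and Li [XSL, SL2] for Jacobi expansions of exponential type.

### New results

In case (H), for $t\ge1$ put
$$S_t=\{k:K\ge t\},\quad \xi_t(k)=(K-t+t^{1/3})^{1/2},\quad A_t(k)=\xi_t(k)^{-1/2},\quad\kappa_t=t^{1/6}.$$
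Up to constants, $\xi_t(k)$ and $A_t(k)$ are the frequency and amplitude of $\varphi_k$ near the turning point of index $t$.

In case (J), allow only $t=1$, and put $S_1=\mathbb N$, $\xi_1(k)=K$ and $A_1=\kappa_1=1$. In both cases $\xi_t\ge\kappa_t$ on $S_t$.

For $t=(t_1,\dots,t_d)$ put $S_t=\prod S_{t_i}$, $\xi_t(n)=(\xi_{t_i}(n_i))_i$ and $A_t(n)=\prod A_{t_i}(n_i)$. Let $\mu_t$ be the measure on $S_t$ with masses $w_nA_t(n)^s$. Define
$$\mathsf D=\sup_t\ \sup_{\rho>0}\ \rho^{s\nu}\,\mu_t\{n:\rho\le|\xi_t(n)|_\infty<2\rho\}.$$
We call the sets appearing here *shells*. Given $t$ and $\rho$, the *boxes* are
$$B_m=\{n\in S_t:\xi_t(n)\in\rho(m+[0,1)^d)\},\qquad m\in\mathbb N^d.$$
If $p=1\le s<2$, put
$$\mathsf F=\sup_t\ \sup_{\rho\ge\max_i\kappa_{t_i}}\big\|(\mu_t(B_m))_{m\ne0}\big\|_{\ell^{2/(2-s)}}.$$
Otherwise put $\mathsf F=0$.

In case (L), a *cell of level $j$* is a set
$$\Gamma=\{n\in\Omega_j:\ 2^{j_i}\le K_i<2^{j_i+1}\text{ for every $i$ with }\alpha_i>0\},\qquad 0\le j_i\le j.$$
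Put $\mathsf L=\sup 2^{js\nu}w(\Gamma)$, the supremum being over all cells of all levels.

In case (J) the function $\varphi_0$ can be constant, so there we assume $w_0=0$. A single term never affects whether (1) holds.

**Theorem 1.** *Let $d\ge1$, $0<p\le1$ and $p\le s<\infty$. With constants independent of $w$,*
$$\mathsf C\approx\mathsf D\ \text{ in case (H)},\qquad \mathsf C\approx\mathsf D+\mathsf F\ \text{ in case (J)},\qquad\mathsf C\approx\mathsf L\ \text{ in case (L)}.$$

To my knowledge, case (H) is new in every dimension, even for ordinary Hermite functions, and cases (J) and (L) are new for $d\geq2$. For $d=1$ the latter two overlap with the work cited above.

**Corollary 2.** *In case (H) with $d=1$ and $s\ge p$, inequality (1) holds if and only if*
$$\sum_{N\le k+1<N+L}w_k\lesssim L^{s(\frac34-\frac1{2p})}\qquad\text{whenever } 1\le N^{1/3}\le L\le N.$$

**Corollary 3.** *In case (H), let $w_n=(|n|+1)^{-E}$ and $\theta=s\nu+2-s/2$. Then (1) holds exactly in the following ranges.*

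| $s$ | condition |
|---|---|
| $p\le s<4$ | $E\ge d+s\nu/2-sd/4$ |
| $s=4,\ d=1$ | $E\ge2\nu$ |
| $s=4,\ d\ge2$ | $E>2\nu$ |
| $s>4$ | $E\ge\max(\theta/2,\theta/6)$ |

Thus Plewa's formula remains valid for all $s<4$. The Hermite coefficients map $H^1(\mathbb R^d)$ into $\ell^s$ precisely when $s>4$, or $s=4$ and $d=1$.

For general bases, let $R_\varrho(x,y)=\sum\varrho^{|n|}\varphi_n(x)\overline{\varphi_n(y)}$, and let $T_{x'}$ denote the Taylor polynomial of degree $P$ in $x$ at $x'$. We use the following part of Plewa's hypotheses: $\varphi_n\in\Lambda_\nu(X)$, the kernels are $C^P$ in $x$, and
$$\|R_\varrho(x,\cdot)-T_{x'}R_\varrho(x,\cdot)\|_2\lesssim\sum_{\delta\in\Delta}(1-\varrho)^{-\gamma(d+2P+2\delta)}|x-x'|^{P+\delta}\tag{C}$$
for $0<\varrho<1$ and $|x-x'|\le\frac12$. Here $\gamma>0$ and $\Delta\subset(\nu-P,\infty)$ is finite.

**Theorem 4.** *Let $0<s<\infty$, $1/q=(1-s/2)_+$, $1/q_1=(1-s/p)_+$, and*
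$$W_j=2^{js\gamma(d+2\nu)}\|w\|_{\ell^q(\Omega_j)}.$$

*(a) If $W\in\ell^{q_1}$, then (1) holds for every basis satisfying these hypotheses.*

*(b) Take any of the systems (H), (J), (L), with its value of $\gamma$. If $W\notin\ell^{q_1}$, a unitary change of basis inside each $\Omega_j$ gives a basis that satisfies the same hypotheses and violates (1).*

The weights (2) have $W_j\approx1$, so (a) contains Plewa's theorem. The number $\gamma$ does not determine the weights of an individual system. For example, when $d=p=s=1$, Theorem 1 shows that the indicator of the powers of $2$ is admissible for (L) but not for (J). We do not classify the weights of individual systems when $s<p$.

## 2. Pointwise estimates

In Sections 2–5 we consider (H) and (J). For $u>0$ in the underlying interval, the one-dimensional functions satisfy $\varphi_k''=(V-\lambda_k)\varphi_k$; see [Sz].

In case (H),
$$V=u^2+(\alpha^2-\tfrac14)u^{-2},\qquad \lambda_k=bK+\text{const}\ge1.$$
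For $\psi_k^\alpha$ we have $b=4$ and $\lambda_k=4k+2\alpha+2$. For $h_k^\eta$ we have $b=2$, $\lambda_k=2k+2\eta+1$, and $\alpha=\eta\mp\frac12$ according to the parity of $k$.

In case (J),
$$V=\frac{\alpha^2-1/4}{4\sin^2(u/2)}+\frac{\beta^2-1/4}{4\cos^2(u/2)},\qquad\lambda_k=\Big(k+\frac{\alpha+\beta+1}2\Big)^2.$$

The next lemma is classical in substance (compare [AW]). Since we also need lower bounds, we prove it, using the Liouville–Green method [O]. In case (H) write $\lambda=\lambda_k$ and
$$\omega(u)=(|\lambda-u^2|+\lambda^{1/3})^{1/2},\qquad\tau(u)=\lambda^{1/6}(u-\sqrt\lambda)_+.$$

**Lemma 5.** *Fix $M\ge1$. In case (H):*

*(a) For $u>0$, $\varphi_k(u)=K^{-1/4}(K^{1/2}u)^{\alpha+1/2}G_k(Ku^2)$. The $G_k$ are entire and locally uniformly bounded, and $|G_k(0)|\approx1$.*

*(b) If $u\ge K^{-1/2}/M$, then $|\varphi_k^{(i)}|\lesssim_i\omega^{i-1/2}e^{-\tau/2}$ for all $i\ge0$.*

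*(c) If in addition $\tau\le M$, then $|\varphi_k|+|\varphi_k'|/\omega\approx\omega^{-1/2}$.*

*In case (J):*

*(d) Near $0$, $\varphi_k(u)=(Ku)^{\alpha+1/2}G_k(Ku)$. The $G_k$ are even, holomorphic and uniformly bounded in $|z|<3$, and $G_k(0)\approx1$. The analogous statement holds at $\pi$. At distance at least $1/(MK)$ from the endpoints, $|\varphi_k|+|\varphi_k'|/K\approx1$ and $|\varphi_k^{(i)}|\lesssim_i K^i$.*

*Proof.* Part (a) follows from $L_k^\alpha(0)\approx K^\alpha$ and
$$\frac{L_k^\alpha(z/K)}{L_k^\alpha(0)}=\sum_i\frac{(-k)_i}{K^i}\,\frac{z^i}{i!\,(\alpha+1)_i},\qquad |(-k)_i|\le K^i.\tag{3}$$

For (c), we may take $M$ large. We may also take $k$ large, because $\varphi_k$ and $\varphi_k'$ have no common positive zero. By (a), the estimate holds at $u_0=K^{-1/2}/M$.

Put $Y=\lambda-u^2$ and define $u_1>0$ by $Y(u_1)=\lambda^{1/3}$. On $[u_0,u_1]$ we have $Y\approx\omega^2$. With $z=Y^{1/4}\varphi_k$ and $d\zeta=Y^{1/2}du$, the equation becomes
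$$z_{\zeta\zeta}+z=\epsilon z,\qquad \epsilon=\frac{\alpha^2-1/4}{u^2Y}+\frac{Y''}{4Y^2}-\frac{5Y'^2}{16Y^3}.$$
Here
$$\int|\epsilon|\,d\zeta\lesssim\int_{u_0}^{u_1}\big(u^{-2}Y^{-1/2}+Y^{-3/2}+u^2Y^{-5/2}\big)\,du\lesssim1.$$
By Gronwall's inequality, $z^2+z_\zeta^2$ varies by a bounded factor. Since $|Y'|Y^{-3/2}\le2$, this energy is comparable to $\omega\varphi_k^2+\varphi_k'^2/\omega$. This proves (c) up to $u_1$.

Let $u_2=\sqrt\lambda+M\lambda^{-1/6}$. The interval $[u_1,u_2]$ has length $O(\lambda^{-1/6})$, and on it $|V-\lambda|\lesssim\lambda^{1/3}\approx\omega^2$. Gronwall's inequality completes (c).

For $u\ge u_2$ we have $V-\lambda\ge\lambda^{1/3}$, and $\varphi_k\to0$ at infinity. The maximum principle gives $|\varphi_k|\lesssim\lambda^{-1/12}e^{-\tau}$. In this region
$$\lambda^{1/6}\le\omega\le\lambda^{1/6}(1+\tau),\qquad\varphi_k'(u)=-\int_u^\infty(V-\lambda)\varphi_k.$$
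Together with (c), this gives (b) for $i=0,1$. For $u\ge u_0$ we have $\omega\gtrsim1+u^{1/3}+1/u$, so $|(V-\lambda)^{(i)}|\lesssim\omega^{i+2}$. Differentiating the equation gives the rest of (b).

The representation in (d) follows from $c_k\approx K^{1/2}$, $P_k^{\alpha,\beta}(1)\approx K^\alpha$ and
$$P_k^{\alpha,\beta}(\cos u)=P_k^{\alpha,\beta}(1)\,{}_2F_1(-k,k+\alpha+\beta+1;\alpha+1;\sin^2\tfrac u2).$$
Indeed, for $|Ku|<3$ the $i$-th term of the series is at most $C^i/(i!(\alpha+1)_i)$. For $k\ge1$, the logarithmic derivative of $\varphi_k^2+\varphi_k'^2/\lambda_k$ is bounded by $|V|\lambda_k^{-1/2}$. Its integral over the stated region is $O(1)$, which gives the two-sided estimate. Higher derivatives again follow from the equation. ∎

In case (H) we will use the following consequence of the definitions:
$$k\in S_t,\ \ |v^2-bt|\lesssim t^{1/3}\quad\Longrightarrow\quad\omega(v)\approx\xi_t(k),\ \ \tau(v)\lesssim1.\tag{4}$$
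It holds because $\lambda_k-v^2=b(K-t)+O(t^{1/3})$ and $t^{1/3}\le K^{1/3}\le\xi_t(k)^2$.

## 3. Localisation

Fix $\sigma\in(\nu,P+1)$ that does not exceed any endpoint exponent, or any $\eta$, larger than $\nu$. The endpoint powers then belong to $C^\sigma$ on bounded subintervals of $[0,\infty)$. The functions $|z|^\eta$ and $z|z|^\eta$ are locally $C^\sigma$ on $\mathbb R$.

Call $g$ *$(A,\xi)$-smooth* on an interval $I$ if $y\mapsto g(y/\xi)$ has $C^\sigma(\xi I)$ norm $\lesssim A$. This property persists when $\xi$ increases. Suppose $g_i$ is $(A_i,\xi_i)$-smooth on the $i$-th side of a cube $Q$ of side $r$. Taylor's theorem gives a polynomial $\Pi$ of degree at most $P$ with
$$\sup_Q|g_1\otimes\dots\otimes g_d-\Pi|\lesssim (r\max_i\xi_i)^\sigma\prod_iA_i.\tag{5}$$

Put $\ell(u)=(1+|u|)^{-1/3}$ in case (H) and $\ell=1$ in case (J). An interval $I$ of length $r$ is *short* if $r\le\inf_I\ell$. A short interval is *critical* if $r\ge\frac13\sup_I\ell$.

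**Lemma 6.** *For every short interval $I$ of length $r$ there are*

* *a partition $\mathbb N=\bigcup_{j\ge0}N_j$,*
* *parameters $t_j$ with $N_j\subset S_{t_j}$ and $r\kappa_{t_j}\le1$,*
* *functions $0\le\chi_j\le1$ equal to $1$ on $I$,*

*such that the following hold for $k,l\in N_j$, with $\xi=\xi_{t_j}$ and $A=A_{t_j}$.*

*(i) $\big|\int\chi_j\varphi_k\varphi_l\big|\lesssim4^{-j}rA(k)A(l)\,(1+r|\xi(k)-\xi(l)|)^{-2}$.*

*(ii) If $r\xi(k)\le1$, then $\varphi_k$ is $(2^{-j}A(k),\xi(k))$-smooth on $I$.*

*(iii) If $I$ is critical, then $\sup_I|\varphi_k|\lesssim2^{-j}A(k)(r\xi(k))^\sigma$.*

*Proof.* Let $t=\max(1,\sup_Iu^2/b)$ in case (H) and $t=1$ in case (J). Then $r\kappa_t\le1$, and $r\kappa_t\approx1$ if $I$ is critical. Put $t_0=t$ and $N_0=S_t$.

*The case $j=0$.* We work on $(0,\infty)$ or $(0,\pi)$. Choose there an interval $I'$ of length $r$ whose closure contains $\{|u|:u\in I\}$. Let $\mathrm d(v)$ be the distance from $v$ to the finite endpoints. For $v$ within $2r$ of $I'$, Lemma 5 and (4) give
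$$|\varphi_k(v)|\lesssim A(k),\qquad|\varphi_k'(v)|\lesssim A(k)\big(\xi(k)+1/\mathrm d(v)\big).\tag{6}$$
In case (H), for $v\le K^{-1/2}$ we use Lemma 5(a); such $v$ occur only if $t\approx1$, and then $\xi(k)\approx K^{1/2}$. Since $\xi\ge\kappa_t$, (6) gives (iii).

For (ii), suppose first that $\mathrm d(|u|)$ is at least $K^{-1/2}$ on $I$ in case (H), or at least $1/K$ in case (J). Then the derivative bounds of Lemma 5 apply. Otherwise $r\xi(k)\le1$ places all of $I$ within $O(K^{-1/2})$, respectively $2/K$, of the endpoint. Then (ii) follows from the representation in (a) or (d) and the choice of $\sigma$.

For (i), take a smooth $\chi$ equal to $1$ on $I'$, with $|\chi^{(i)}|\lesssim r^{-i}$. On each side, let it fall to zero over a distance $r$, unless the endpoint on that side is within $2r$. In that event let it equal $1$ up to the endpoint. On the support of $\chi'$ we have $\mathrm d\ge r$ and $|V'|\lesssim r^{-3}$.

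Put $\chi_0(u)=\chi(|u|)$. For generalized Hermite functions of opposite parity the integral in (i) vanishes. So we may assume that $f=\varphi_k$ and $g=\varphi_l$ have the same potential, and integrate over $u>0$.

Let $D=\lambda_k-\lambda_l$ and $\mathcal W=fg'-f'g$. The differential equation gives
$$\mathcal W'=Dfg,\qquad D\mathcal W=(fg)'''-4(f'g')'-2V'fg.$$
By Lemma 5(a),(d), $\mathcal W$ vanishes at the finite endpoints. Integration by parts therefore yields
$$D^2\int\chi fg=\int(\chi''''+2V'\chi')fg-4\int\chi''f'g'.$$
By (6), the right side is
$$O\big(r^{-1}A(k)A(l)(\xi(k)+\xi(l)+1/r)^2\big).$$
Since $|D|\gtrsim|\xi(k)^2-\xi(l)^2|$, this proves (i) when $r|\xi(k)-\xi(l)|\ge1$. In the remaining case (i) follows directly from (6).

*The case $j\ge1$.* Indices remain only in case (H) with $t>1$. Then $|u|\ge\sqrt2-1$ on $I$. Put
$$N_j=\{k:(2^{j-1}-1)t^{1/3}<t-K\le(2^j-1)t^{1/3}\},\qquad t_j=\max\big(1,t-(2^j-1)t^{1/3}\big).$$
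On $N_j$ we have $t_j\le K<t$. Either $t_j\ge t/2$ or $2^j\ge t^{2/3}/2$, so $t/t_j\lesssim2^{3j/2}$.

Let $k\in N_j$ and $v=|u|$ with $u\in I$. Then both $\xi(k)$ and $\omega(v)$ lie between $c2^{-j/4}\kappa_t$ and $C2^{j/2}\kappa_t$. Once $j$ exceeds a fixed constant, we also have
$$\tau(v)\ge\lambda_k^{1/6}\,\frac{v^2-\lambda_k}{2v}\gtrsim2^{3j/4}.$$
Lemma 5(b) gives $|\varphi_k^{(i)}|\lesssim_{i,M}2^{-Mj}A(k)\xi(k)^i$ on $I$, for every $M$. Finally $r\xi(k)\lesssim2^{j/2}$, and $r\xi(k)\gtrsim2^{-j/4}$ if $I$ is critical. All three claims follow with $\chi_j=1_I$. ∎

## 4. Sufficiency for (H) and (J)

We first prove $\mathsf C\lesssim\mathsf D+\mathsf F$. The use of maxima over frequency boxes follows Sledd and Stegenga [SS]. The splitting of large atoms is the usual device for local Hardy spaces [G].

**Step 1: reduction to short cubes.** Call a cube short if all its sides are short. If the cube $Q$ of an atom $a$ is not short, partition it into maximal short dyadic subcubes $Q'$. Each $Q'$ has a critical side, because its parent is not short and $\ell$ is $\frac13$-Lipschitz. By Hölder's inequality,
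$$\sum_{Q'}\big(\|a\|_{L^2(Q')}|Q'|^{1/p-1/2}\big)^p\le\|a\|_2^p|Q|^{1-p/2}\le1.$$
Since $s\ge p$, it is enough to treat a function $a$ with $\|a\|_2\le r^{-d/2-\nu}$, supported in a short cube $Q$ of side $r$, where either $a$ has vanishing moments or $Q$ has a critical side.

Apply Lemma 6 to each side of $Q$. Fix $j\in\mathbb N^d$. Let $N=\prod N_{j_i}$, let $t$ be the corresponding vector of parameters, and let $\chi$ be the tensor product of the cutoffs. It suffices to prove
$$\sum_{n\in N}w_n|\langle a,\varphi_n\rangle|^s\lesssim2^{-s|j|}(\mathsf D+\mathsf F),\tag{7}$$
since the right side is summable in $j$. Use the boxes $B_m$ with $\rho=1/r\ge\max\kappa_{t_i}$.

**Step 2: the box $B_0$.** For $n\in N\cap B_0$,
$$|\langle a,\varphi_n\rangle|\lesssim2^{-|j|}r^{-\nu}A_t(n)\,(r|\xi_t(n)|_\infty)^\sigma.$$
If the moments vanish, this follows from Lemma 6(ii) and (5). Otherwise use (iii) on the critical side and (ii) on the other sides. Summing over the shells of radius $2^{-i}/r$, we find that $B_0$ contributes at most a constant times
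$$2^{-s|j|}\mathsf D\sum_{i\ge1}2^{-is(\sigma-\nu)}\lesssim2^{-s|j|}\mathsf D.$$

**Step 3: the other boxes.** Let $c_m$ be the maximum of $|\langle a,\varphi_n\rangle|/A_t(n)$ over $N\cap B_m$, attained at $n(m)$. Omit empty boxes. By Lemma 6(i), the Gram matrix of the functions $\chi^{1/2}\varphi_{n(m)}/A_t(n(m))$ has entries
$$O\Big(4^{-|j|}r^d\prod_i(1+|m_i-m_i'|)^{-2}\Big).$$
Schur's test and $\chi=1$ on $Q$ give
$$\|c\|_{\ell^2}\lesssim2^{-|j|}r^{d/2}\|a\|_2\le2^{-|j|}r^{-\nu}.$$
We must bound $\sum_{m\ne0}c_m^s\mu_t(B_m)$.

* If $p<1$, use $c_m\le\|c\|_{\ell^2}$. Summing over shells gives $\sum_{m\neq0}\mu_t(B_m)\lesssim\mathsf Dr^{s\nu}$.
* If $p=1$ and $s\ge2$, use $\|c\|_{\ell^s}\le\|c\|_{\ell^2}$. Each $B_m$ with $m\ne0$ lies in a shell, so $\mu_t(B_m)\le\mathsf D$.
* If $p=1$ and $s<2$, Hölder's inequality gives the bound $\|c\|_{\ell^2}^s\mathsf F$.

This proves (7). The next lemma completes sufficiency.

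**Lemma 7.** *In case (H), $\mathsf F\lesssim\mathsf D$.*

*Proof.* Assume $p=1\le s<2$. The function $g(t)=t-t^{1/3}$ is an increasing bijection from $[1,\infty)$ to $[0,\infty)$, and $\xi_t(k)^2=K-g(t)$.

Fix a vector $t$, a radius $\rho\ge\max t_i^{1/6}$ and $m\ne0$. Define $t'$ by
$$g(t_i')=g(t_i)+(m_i^2-m_i)\rho^2.$$
If $m_i=0$, then $t_i'=t_i$. If $m_i\ge1$, then $\rho\ge1$ gives
$$g(t_i')\le\rho^6+(m_i^2-m_i-1)\rho^2\le g(m_i^3\rho^6),$$
so $(t_i')^{1/3}\le m_i\rho^2$. For such $i$ and $n\in B_m$,
$$m_i\rho^2\le K_i-g(t_i')<(3m_i+1)\rho^2\le4m_i\rho^2.$$
Hence $B_m\subset S_{t'}$, and $B_m$ lies in the $t'$-shell of radius $|m|_\infty^{1/2}\rho$.

No frequency increases when we pass from $t$ to $t'$. In a coordinate where $m_i=|m|_\infty$, the frequency is multiplied by at most $2|m|_\infty^{-1/2}$. Thus $A_t\lesssim|m|_\infty^{-1/4}A_{t'}$ on $B_m$, and
$$\mu_t(B_m)\lesssim|m|_\infty^{-s/4}\,\mathsf D.$$
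The boxes with $2^i\le|m|_\infty<2^{i+1}$ form one $t$-shell, so their total mass is at most $\mathsf D$. With $q=2/(2-s)>1$,
$$\sum_{m\ne0}\mu_t(B_m)^q\lesssim\mathsf D^q\sum_{i\ge0}2^{-i(q-1)s/4}\lesssim\mathsf D^q.\qquad∎$$

## 5. Necessity for (H) and (J)

We use two elementary facts.

**Finite testing.** Let $\mathcal K$ be a compact set of continuous functions on a compact interval. If $0\notin\mathcal K$, there is a finite set of bounded functions $g$ such that $\max_g|\int gF|\ge1$ for all $F\in\mathcal K$. If $\mathcal K$ contains no polynomial, the $g$ can be chosen with vanishing moments up to order $P$. To see this, choose a $g$ for each $F$ and pass to a finite subcover.

**Random signs.** For every $s>0$ and independent signs,
$$\mathbb E\Big|\sum_m\pm z_m\Big|^s\ge\tfrac12\max_m|z_m|^s.\tag{8}$$
This follows from $\max(|x+z|,|x-z|)\ge|z|$.

### Good points

In one dimension, put $U_t=[\sqrt{bt},\sqrt{bt}+1/\kappa_t]$ in case (H) and $U_1=[1,2]$ in case (J). Let $U_t^*$ be the $1/(2\kappa_t)$-neighbourhood of $U_t$. For $k\in S_t$, write $A=A_t(k)$ and $\xi=\xi_t(k)$. Lemma 5 and (4) give
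$$|\varphi_k|+|\varphi_k'|/\xi\approx A,\qquad|\varphi_k^{(i)}|\lesssim A\xi^i\qquad\text{on }U_t^*.\tag{9}$$

Every subinterval of $U_t$ of length $1/\xi$ contains a point where $|\varphi_k|\gtrsim A$. Otherwise the bound on $\varphi_k''$ would make $\varphi_k'/\xi$ small too, contradicting (9). By the bound on $\varphi_k'$, the lower bound holds on a fixed proportion of that subinterval. Since $|U_t|\ge1/\xi$, there is $c>0$ such that
$$E_{t,k}=\{u\in U_t:|\varphi_k(u)|\ge cA_t(k)\}\quad\text{satisfies}\quad|E_{t,k}|\ge c|U_t|.\tag{10}$$

### Proof that $\mathsf D\lesssim\mathsf C$

In case (J) we may assume $\rho>1$, because $w_0=0$. Put $h=1/(4\rho)$. Let $\mathcal F$ consist of all functions
$$F(y)=\varphi_k(u+hy)/A_t(k),\qquad0\le y\le1,$$
where $t$ and $\rho$ vary, $k\in S_t$, $\xi_t(k)<2\rho$ and $u\in E_{t,k}$. Let $\mathcal F'$ be the subfamily with $\xi_t(k)\ge\rho$. By (9), $\mathcal F$ is relatively compact in $C^2[0,1]$, and $|F(0)|\ge c$ on its closure.

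We claim that the closure of $\mathcal F'$ contains no polynomial. Consider a convergent sequence in $\mathcal F'$ and pass to subsequences.

Suppose first that $k$ is constant. Then $t,u,h$ converge, with $h$ tending to a positive limit, so the limit function is a rescaling of $\varphi_k$. If it were a polynomial, $V-\lambda_k=\varphi_k''/\varphi_k$ would be a rational function vanishing at infinity. This is impossible in case (H). In case (J) it forces $V=\lambda_k=0$ and hence $k=0$, which $\rho>1$ excludes.

Suppose next that $k\to\infty$. Then $\xi\to\infty$ and $h\to0$. The formulas for $V$ give
$$\xi^2\approx1+|V(u)-\lambda_k|+|V'(u)|^{2/3}\qquad(u\in U_t).$$
Since $h\xi\approx1$, we may assume
$$h^2(V(u)-\lambda_k)\to a_0,\qquad h^3V'(u)\to a_1,\qquad(a_0,a_1)\ne(0,0).$$
As $V''$ is uniformly bounded on $U_t^*$, the limit satisfies $F''=(a_0+a_1y)F$. This equation has no nonzero polynomial solution, which proves the claim.

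In each coordinate choose a finite testing set for $\overline{\mathcal F}$, and one with vanishing moments for $\overline{\mathcal F'}$. Fix a vector $t$ and a radius $\rho$. For $u\in\prod U_{t_i}$ consider the finitely many functions
$$a(x)=h^{-d/p}\prod_ig_i\big((x_i-u_i)/h\big)$$
in which each $g_i$ is a testing function and at least one has vanishing moments. These are bounded multiples of atoms.

If $n$ lies in the shell and $u\in\prod E_{t_i,n_i}$, one of them satisfies $|\langle a,\varphi_n\rangle|\ge h^{-\nu}A_t(n)$. Apply (1) to each of them, add, and average over $u$. By (10),
$$\rho^{s\nu}\mu_t\{\rho\le|\xi_t|_\infty<2\rho\}\lesssim\mathsf C.$$

### Proof that $\mathsf F\lesssim\mathsf C$ in case (J)

Let $p=1\le s<2$ and $\rho\ge1$. Put $h=\delta/\rho$ for a small fixed $\delta>0$. The functions
$$e_m(y)=(2h)^{-1}\cos(\pi my/h)\,1_{|y|<h},\qquad m\in\mathbb N,$$
are orthogonal, and have mean zero for $m\ne0$.

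Let $\theta_k=h\sqrt{\lambda_k}$, and let $m(k)$ be a nearest integer to $\theta_k/\pi$. For $m=m(k)$,
$$\int e_m(y)\cos(\sqrt{\lambda_k}\,y)\,dy=\frac{\sin(\theta_k-\pi m)}{\theta_k-\pi m}\cdot\frac{\theta_k}{\theta_k+\pi m}\ge\frac2{3\pi},$$
where $0/0$ is read as $1$. Since $V\varphi_k$ is uniformly bounded on $U_1^*$, Duhamel's formula gives
$$\tfrac12\big(\varphi_k(u+y)+\varphi_k(u-y)\big)=\varphi_k(u)\cos(\sqrt{\lambda_k}\,y)+O(y^2).$$
For small $\delta$ it follows that $|\langle e_{m(k)}(\cdot-u),\varphi_k\rangle|\gtrsim1$ whenever $u\in E_{1,k}$.

Let $(c_m)_{m\ne0}$ be finitely supported with $\|c\|_{\ell^2}\le1$. For $u\in U_1^d$ and any signs, the function
$$\sum_{m\ne0}\pm c_m\prod_ie_{m_i}(x_i-u_i)$$
is an atom. Apply (1) and average over the signs and over $u$. With $B_m'=\{n:m(n_i)=m_i\text{ for all }i\}$, (8) and (10) give
$$\sum_{m\ne0}|c_m|^sw(B_m')\lesssim\mathsf C.$$
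By duality, $\|(w(B_m'))_{m\ne0}\|_{\ell^{2/(2-s)}}\lesssim\mathsf C$.

Finally, $m(k)=\delta K/(\pi\rho)+O(1)$. So each box $B_m$ meets boundedly many sets $B'_{m'}$, and conversely. The boundedly many boxes with $m\ne0$ that meet $B_0'$ each have mass at most $\mathsf D\lesssim\mathsf C$. Hence $\mathsf F\lesssim\mathsf C$.

This proves Theorem 1 for (H) and (J). ∎

## 6. Standard Laguerre functions

Choose $\sigma$ as in Section 3. Lemma 5(a), applied to $\psi_k^\alpha$, gives
$$\mathcal L_k^\alpha(u)=2^{-1/2}(Ku)^{\alpha/2}G_k(Ku).\tag{11}$$

For $Ku\ge1$ put $v=\sqrt u$ and $\omega=\omega(v)$. Then $1/v\lesssim\omega\lesssim Kv$. Also $u\omega^2\gtrsim(Ku)^{2/3}$: use $\omega^2\gtrsim K^{1/3}$ if $\lambda_k/2\le u\le2\lambda_k$, and $\omega^2\gtrsim K$ otherwise. Lemma 5(b) and the chain rule give
$$|(\mathcal L_k^\alpha)^{(i)}(u)|\lesssim(v\omega)^{-1/2}(\omega/v)^i\lesssim(Ku)^{-1/6}K^i.$$
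Together with (11), this shows that $\mathcal L_k^\alpha$ is $(1,K)$-smooth on $(0,\infty)$ and that
$$|\mathcal L_k^\alpha(u)|\lesssim\Phi_\alpha(Ku),\qquad\Phi_\alpha(z)=\min(z^{\alpha/2},z^{-1/6})\le1.$$

**Sufficiency.** Let $a$ be an atom on $\prod[x_i-r,x_i]$, where $x_i\ge r$. The mean of $u^{-1/3}$ over $[x_i-r,x_i]$ is at most $\frac32x_i^{-1/3}$. Hence the quadratic mean of $\mathcal L_{n_i}^{\alpha_i}$ over this side is $O(\Phi_{\alpha_i}(K_ix_i))$. By Cauchy–Schwarz and (5), for $n\in\Omega_j$,
$$|\langle a,\varphi_n\rangle|\lesssim r^{-\nu}\min\Big\{(2^jr)^\sigma,\ \prod_i\Phi_{\alpha_i}(K_ix_i)\Big\}.$$
The product is at most $(2^jr)^{-1/6}$. Choose $\epsilon\in(0,1)$ with $(1-\epsilon)\sigma>\nu$. On a cell of level $j$ with indices $j_i$, we obtain
$$|\langle a,\varphi_n\rangle|\lesssim r^{-\nu}\min\{(2^jr)^\sigma,(2^jr)^{-1/6}\}^{1-\epsilon}\prod_{\alpha_i>0}\Phi_{\alpha_i}(2^{j_i}x_i)^\epsilon.$$
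For $\alpha_i>0$ the sum $\sum_{j_i}\Phi_{\alpha_i}(2^{j_i}x_i)^{s\epsilon}$ is uniformly bounded. Therefore
$$\sum_nw_n|\langle a,\varphi_n\rangle|^s\lesssim\mathsf L\sum_j(2^jr)^{-s\nu}\min\{(2^jr)^\sigma,(2^jr)^{-1/6}\}^{s(1-\epsilon)}\lesssim\mathsf L.$$

**Necessity.** Consider the functions $\mathcal L_k^\alpha(2^{-j}y)$ on $[1,2]$, with $2^j\le K<2^{j+1}$. By (11) they form a relatively compact family. By (3), each element of its closure is either a member of the family or a nonzero multiple of
$$y^{\alpha/2}\sum_i\frac{(-\theta y)^i}{i!\,(\alpha+1)_i},\qquad1\le\theta\le2.$$
Each is $y^{\alpha/2}$ times a transcendental entire function, so none is a polynomial. Choose a finite testing set with vanishing moments.

Fix a cell $\Gamma$ of level $j$ and a coordinate $i_0$. For $i\ne i_0$ and a small fixed $c>0$, put
$$I_i=[c2^{-j_i},c2^{-j_i}+c2^{-j}]\ \text{ if }\alpha_i>0,\qquad I_i=[0,c2^{-j}]\ \text{ if }\alpha_i=0.$$
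By (11), $\mathcal L_{n_i}^{\alpha_i}\approx1$ on $I_i$ for all $n\in\Gamma$. As $g$ runs over the testing set for $\alpha_{i_0}$, the functions
$$a(x)=2^{jd/p}g(2^jx_{i_0})\prod_{i\ne i_0}1_{I_i}(x_i)$$
are bounded multiples of atoms. If $n\in\Gamma$ and $K_{i_0}\ge2^j$, one of them has $|\langle a,\varphi_n\rangle|\gtrsim2^{j\nu}$. Summing (1) over $g$ and $i_0$ gives $2^{js\nu}w(\Gamma)\lesssim\mathsf C$.

This completes the proof of Theorem 1. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 2.* For $d=1$, the condition $\mathsf D<\infty$ says that a shell of radius $\rho$ has $w$-mass $O(\rho^{s(3/2-1/p)})$.

Given $N$ and $L$, take $\rho^2=L$ and choose $t\ge1$ with $t-t^{1/3}=N-L$. Then $t\le N$, and the shell is $\{N\le K<N+3L\}$. This gives necessity.

Conversely, a nonempty shell lies in $\{N\le K<N+3\rho^2\}$, where $N=\max(t,t-t^{1/3}+\rho^2)$ satisfies $\rho^2\le N\lesssim\rho^6$. This interval is covered by boundedly many admissible windows of length $\approx\rho^2$. ∎

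*Proof of Corollary 3.* A nonempty shell has $\rho>\frac12$ and $|t|_\infty<(2\rho)^6$. On it, $|n|+1\approx|t|_\infty+\rho^2$. In each coordinate the values $\xi_{t_i}(k)^2$ form a progression of step $1$ starting at $t_i^{1/3}\ge1$. Hence
$$\sum_{n\in\text{shell}}A_t(n)^s\lesssim\rho^{2-s/2}\,\Sigma(\rho)^{d-1},\qquad\Sigma(\rho)=\sum_{1\le K<4\rho^2}K^{-s/4}.$$
The reverse inequality holds for $t=(t_1,1,\dots,1)$ with $1\le t_1\le\rho^6$. Thus $\mathsf D<\infty$ if and only if
$$\rho^\theta\,\Sigma(\rho)^{d-1}\lesssim\min(\rho^{2E},\rho^{6E})\qquad(\rho\ge1).$$
Now $\Sigma(\rho)$ is comparable to $\rho^{2-s/2}$, $\log(2\rho)$ or $1$, according as $s<4$, $s=4$ or $s>4$. This gives the table. ∎

## 8. Proof of Theorem 4

Put
$$b_j(f)=2^{-j\gamma(d+2\nu)}\Big(\sum_{n\in\Omega_j}|\langle f,\varphi_n\rangle|^2\Big)^{1/2}.$$

**(a)** We apply the two atom estimates of [P] block by block. Let $a$ be an atom of side $r$. Bessel's inequality gives
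$$b_j(a)\le(2^{2j\gamma}r)^{-d/2-\nu}.$$
If $r\sqrt d\le\frac12$, use the vanishing moments and (C) with $\varrho=1-2^{-j-1}$. Since $\varrho^{|n|}\gtrsim1$ on $\Omega_j$, this gives
$$b_j(a)\lesssim\sum_{\delta\in\Delta}(2^{2j\gamma}r)^{P+\delta-\nu}.$$
These bounds show $\sum_jb_j(a)^p\lesssim1$; for larger $r$ the first bound suffices. By the atomic decomposition, $\|b(f)\|_{\ell^p}\lesssim\|f\|_{H^p}$. Two applications of Hölder's inequality now yield
$$\sum_nw_n|\langle f,\varphi_n\rangle|^s\le\sum_jW_j\,b_j(f)^s\le\|W\|_{\ell^{q_1}}\|b(f)\|_{\ell^p}^s.$$

**(b)** Apply Theorem 1 with exponent $2$ and weight $1_{\Omega_j}$, $j\ge1$. In cases (H) and (J) take $t=(1,\dots,1)$, with $\rho=2^{j/2}$ and $\rho=2^j$ respectively. In case (L) take the cell with all $j_i=j$. In each case the best constant is $\gtrsim2^{2j\gamma(d+2\nu)}$. So there are atoms $a_j$ with $b_j(a_j)\gtrsim1$.

Change the basis unitarily inside $\Omega_j$ so that the coefficient vector of $a_j$ is extremal for Hölder's inequality. The new basis satisfies
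$$\sum_{n\in\Omega_j}w_n|\langle a_j,\tilde\varphi_n\rangle|^s=W_j\,b_j(a_j)^s\gtrsim W_j.$$
Suppose (1) held for this basis. Apply it to finite sums $\sum\pm c_ja_j$ and use (8). We get $\sum|c_j|^sW_j\lesssim\|c\|_{\ell^p}^s$, which means $W\in\ell^{q_1}$, a contradiction.

It remains to check the hypotheses for $(\tilde\varphi_n)$. Each $\tilde\varphi_n$ is a finite combination of the $\varphi_n$, so it lies in $\Lambda_\nu(X)$. In both bases the derivatives of order at most $P$ grow polynomially in $n$, so the kernels may be differentiated termwise. By Parseval's identity, the square of the left side of (C) equals
$$\sum_n\varrho^{2|n|}\,|\varphi_n(x)-T_{x'}\varphi_n(x)|^2.$$
The unweighted sum over each $\Omega_j$ is unitarily invariant, and $|n'|\ge|n|/(4d)$ for $n,n'\in\Omega_j$. So the new left side at $\varrho$ is at most the old one at $\varrho^{1/(4d)}$. Since $1-\varrho^{1/(4d)}\approx1-\varrho$, condition (C) is preserved. ∎
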